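# Proof of quasi-reversibility for a single vortex driven through the critical rotation frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that an interacting Bose-Einstein condensate with one vortex can be stirred faster than its trap frequency and then recovered almost unchanged. We prove this effect for the two-dimensional Gross-Pitaevskii equation, in an asymptotic regime where the interactions are weak compared with the confinement and strong compared with the stirring anisotropy. The vortex lies in an exactly flat valley of the interaction energy, along which the cloud splits in two. The motion in the valley obeys an explicit equation that does not contain the interaction strength. This equation has infinitely many return times, for both sudden and smooth protocols, and the intermediate deformation can be arbitrarily large. At these times the loss of fidelity is at most quadratic in the ratio of the anisotropy to the interaction strength.

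## I. Introduction

A particle in a rotating anisotropic trap is unstable when the rotation frequency $\Omega$ lies in a narrow window around the trap frequency, and is stable again above it. Interactions modify this picture in a Bose-Einstein condensate (BEC) [1–3]. The instability has been used to squeeze a condensate into the lowest Landau level (LLL) [4,5]. For a vortex-free Thomas-Fermi cloud and a small anisotropy, however, a quench to the critical frequency produces only small oscillations [6].

Álvarez Zúñiga, Duboscq, Billy, Guéry-Odelin and Besse [7] simulated round trips across the window. They found that an ideal gas returns to its initial state for special durations, that interactions spoil this return, and that a single vortex restores it. Their evidence for the vortex is numerical. We know of no later proof, mechanism or formula for the return times.

This article supplies all three, in a limit specified below. Our main result is that a BEC with one vortex follows an explicit family of two-cloud states and returns, at durations independent of the interaction strength, with a fidelity tending to one.

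The states of this family are known. They are the odd coherent states of quantum optics [8], and Gérard, Germain and Thomann showed that they are stationary for the undriven LLL equation [9, App. A]. We prove that they are exactly the odd maximizers of the interaction energy, with a uniform gap, and we determine their driven dynamics. The maximization without a parity constraint is due to Carlen [10]. A sharp inequality for odd data was obtained in a different problem in [11]. We borrow two standard ideas: writing a quartic energy as a two-particle projection [12,13], and modulating around a manifold of stationary states [14,15].

Section II recalls the Landau level formalism and Sec. III defines the protocols. Section IV solves two limiting cases exactly. Section V gives the results for the Gross-Pitaevskii equation. The two longer proofs are in the appendices.

## II. Reminder on Landau levels

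In trap units and in the rotating frame, the normalized wave function obeys

$$i\partial_t\Psi=(H_0-\Omega L+\varepsilon V)\Psi+\beta|\Psi|^2\Psi. \tag{2.1}$$

Here $H_0=\frac12(-\Delta+x^2+y^2)$, $V=\frac12(x^2-y^2)$, $L$ is the angular momentum, and $\beta>0$. We set

$$\delta=1-\Omega,\qquad g=\beta/2\pi .$$

In the laboratory frame, (2.1) is a defocusing cubic equation with a time-dependent quadratic potential. It is therefore globally well posed in the norm $\|\Psi\|_\Sigma^2=\langle\Psi,H_0\Psi\rangle$ [16]. It preserves parity under $(x,y)\to(-x,-y)$. Scalar products are antilinear in the first argument.

Let $z=x+iy$, $a=\partial_{\bar z}+z/2$ and $b=\partial_z+\bar z/2$. Then $z=a+b^\dagger$, $L=b^\dagger b-a^\dagger a$, and

$$H_0-\Omega L=1+2a^\dagger a+\delta L .$$

The LLL is the kernel of $a$, and $\Pi$ denotes the projector onto it. Its elements are $\hat f=\pi^{-1/2}f(z)e^{-|z|^2/2}$ with $f$ entire. We identify $f$ with $\hat f$, so that the $z^k/\sqrt{k!}$ are orthonormal, $b=\partial_z$ and $b^\dagger=z$. Up to a constant, the LLL energy is $\langle f,hf\rangle+\frac g2Q(f,f)$, with

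$$h=\delta N+\frac\varepsilon4K,\quad N=b^\dagger b,\quad K=b^2+b^{\dagger2},\quad Q(f,v)=2\pi\!\int|\hat f|^2|\hat v|^2 .$$

The instability window of $h$ is $|\delta|<\varepsilon/2$.

## III. Driving procedure

The initial state $\Psi_0$ is the centered vortex, that is, a normalized minimizer of $\langle H_0\rangle+\frac\beta2\int|\Psi|^4$ subject to $L\Psi=\Psi$. It is odd, and for $\varepsilon=0$ it is stationary at every $\Omega$. The trial state $f=z$ gives $\langle H_0\rangle\le2+g/4$. In this sector $H_0$ has the simple eigenvalues $2,4,\dots$, so for a suitable phase

$$\|\Psi_0-\hat z\|_\Sigma\le Cg^{1/2}. \tag{3.1}$$

As in [7], the protocol lasts $T=2t_1+2t_2$ and is symmetric about $T/2$. Its first half is

$$\begin{aligned}
&\varepsilon=\varepsilon_0\,p(t/t_1), &&\delta=\delta_i, &&0\le t\le t_1,\\
&\varepsilon=\varepsilon_0, &&\delta=\delta_i+(\delta_f-\delta_i)\,q\big((t-t_1)/t_2\big), &&t_1<t\le t_1+t_2,
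\end{aligned}\tag{3.2}$$

with $\delta_i>0$ and $\delta_f<-\varepsilon_0/2$. The ramp $p$ is $C^1$ and increases from 0 to 1. The value $t_1=0$ is allowed. There are two scenarios:

- (a) a smooth sweep, where $q$ is $C^1$ and increases from 0 to 1;
- (b) a sudden jump, where $q\equiv1$.

We monitor the fidelity $\mathcal F(t)=|\langle\Psi_0,\Psi(t)\rangle|^2$ and the difference $\Delta E$ between the final and initial energies. The small parameter is

$$\eta=\varepsilon_0/g .$$

The relevant durations are of order $1/\varepsilon_0$. Hence $gT$ is of order $1/\eta$, and the interactions cannot be treated as a perturbation.

## IV. Exact results in limiting cases

### A. The undriven lowest Landau level

For $\zeta\in\mathbb C$ and $\rho=|\zeta|$, define

$$c_\zeta(z)=\frac{\sinh(\sqrt\zeta\,z)}{\sqrt\zeta}=\sum_{k\ge0}\frac{\zeta^kz^{2k+1}}{(2k+1)!},\qquad \|c_\zeta\|^2=\frac{\sinh\rho}{\rho}.$$

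Let $\chi_\zeta=c_\zeta/\|c_\zeta\|$ and $\mathcal T_\zeta=\operatorname{span}_{\mathbb C}\{c_\zeta,\partial_\zeta c_\zeta\}$. The state $\chi_0=z$ is the centered vortex. For large $\rho$, $\hat\chi_\zeta$ consists of two Gaussian clouds a distance $2\sqrt\rho$ apart. A row of vortices separates them, and one of these stays at the origin.

For two LLL functions we introduce center-of-mass and relative variables through $z_{1,2}=(Z\pm W)/\sqrt2$, and set

$$S(f,v)(Z,W)=\tfrac12\big[f(z_1)v(z_2)+v(z_1)f(z_2)\big].$$

This change of variables is unitary on the two-particle space. The maps $p_Z$ and $p_W$, which set $Z=0$ and $W=0$ respectively, are commuting orthogonal projectors. Define

$$\mathcal R=(1-p_Z)(1-p_W),\qquad R(f,v)=\mathcal RS(f,v),\qquad D(f)=\tfrac12\|R(f,f)\|^2 .$$

**Theorem 1.** *For every odd $f$ in the LLL,*

$$Q(f,f)=\tfrac12\|f\|^4-D(f)\le\tfrac12\|f\|^4, \tag{4.1}$$

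*with equality if and only if $f$ is a multiple of some $c_\zeta$. For every $\zeta$, one has $R(\chi_\zeta,v)=0$ when $v\in\mathcal T_\zeta$, and*

$$\|R(\chi_\zeta,v)\|^2\ge\tfrac15\|v\|^2\quad\text{for odd }v\perp\mathcal T_\zeta . \tag{4.2}$$

*Proof.* Let $f$ and $v$ be odd. Exchanging $Z$ and $W$ fixes $z_1$ and reverses $z_2$, so $S=S(f,v)$ is antisymmetric in $(Z,W)$. Thus $p_Zp_WS=0$ and $\|p_ZS\|=\|p_WS\|$. Since $S(Z,0)=(fv)(Z/\sqrt2)$, we have $\|p_WS\|^2=Q(f,v)$. Therefore

$$\|R(f,v)\|^2=\tfrac12\big(\|f\|^2\|v\|^2+|\langle f,v\rangle|^2\big)-2Q(f,v). \tag{4.3}$$

Taking $v=f$ gives (4.1).

If $D(f)=0$, then $S(f,f)$ is a function of $Z$ plus a function of $W$. Applying $2\partial_Z\partial_W=\partial_{z_1}^2-\partial_{z_2}^2$ gives $f''(z_1)f(z_2)=f(z_1)f''(z_2)$. Hence $f''=\zeta f$ for some $\zeta$, and oddness makes $f$ a multiple of $c_\zeta$.

Conversely, the identity $\sinh(s+s')\sinh(s-s')=\sinh^2s-\sinh^2s'$ gives $R(c_\zeta,c_\zeta)=0$. Differentiating in $\zeta$ gives $R(c_\zeta,\partial_\zeta c_\zeta)=0$. The bound (4.2) is proved in Appendix A. ∎

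A cloud with one vortex can thus be pulled apart to any distance with no change of interaction energy. We call the multiples of the $c_\zeta$ the *valley*, since they minimize $D$.

### B. Motion confined to the valley

Suppose now that the state $u=\lambda c_\zeta$ is constrained to the valley, so that

$$i\dot u=P_\zeta hu, \tag{4.4}$$

where $P_\zeta$ is the orthogonal projector onto $\mathcal T_\zeta$. Section V justifies this constraint for $\eta\to0$.

Let $d$ be the component of $\partial_\zeta c_\zeta$ orthogonal to $c_\zeta$. We have

$$Nc_\zeta=c_\zeta+2\zeta\partial_\zeta c_\zeta,\qquad b^2c_\zeta=\zeta c_\zeta,\qquad b^2d=c_\zeta+\zeta d .$$

The scalar product of (4.4) with $d$ then gives $i\dot\zeta=2\delta\zeta+\varepsilon\|c_\zeta\|^2/(4\|d\|^2)$.

In the state $\chi_\zeta$, the odd value $N=k$ has a probability proportional to $\rho^k/k!$. The mean of $N$ is therefore $n(\rho)=\rho\coth\rho$, and its variance is $\rho n'(\rho)$. The variance also equals $4\rho^2\|d\|^2/\|c_\zeta\|^2$. We obtain

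$$\boxed{\,i\dot\zeta=2\delta(t)\,\zeta+\varepsilon(t)\,m(|\zeta|),\qquad m(\rho)=\frac{\rho}{n'(\rho)},\qquad\zeta(0)=0.\,} \tag{4.5}$$

The function $m$ is smooth in $\zeta$ and grows linearly, so the solution is global. Moreover $n''=2(n-1)/\sinh^2\rho$ lies in $(0,2/3]$, and $n'$ increases from 0 to 1. Hence $n(|\zeta|)$ is convex and

$$m(\rho)\ge\max(3/2,\rho). \tag{4.6}$$

Write $\zeta=X+iY$ and $\nabla=\partial_X+i\partial_Y$. Equation (4.5) becomes

$$\dot\zeta=-2im\nabla\mathcal H,\qquad\mathcal H=\delta\,(n-1)+\tfrac12\varepsilon X .$$

Along a trajectory, $d\mathcal H=(n-1)\,d\delta+\frac12X\,d\varepsilon$.

**Theorem 2.** *Fix $p$, $q$, $\delta_i/\varepsilon_0$, $\delta_f/\varepsilon_0$ and $\varepsilon_0t_1$, in either scenario. There is a sequence $\tau_k\to\infty$, with $\tau_k\le Ck$, such that $\zeta(T)=0$ whenever $\varepsilon_0t_2=\tau_k$.*

*Proof.* Rescale time so that $\varepsilon_0=1$. By the symmetry of the protocol, $\overline{\zeta(T-t)}$ solves the same differential equation as $\zeta(t)$. By uniqueness, $\zeta(T)=0$ if and only if $\zeta(T/2)$ is real. We obtain this by counting the turns of $\zeta$ around a point that it cannot reach.

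First, $\mathcal H\le0$ along the trajectory on $[0,T/2]$. During the ramp, $\rho\le Ct\,\varepsilon(t)$, so $\mathcal H/\varepsilon\to0$ as $t\to0$. Also $d(\mathcal H/\varepsilon)=(n-1)\,d(\delta_i/\varepsilon)\le0$. After the ramp, $d\mathcal H=(n-1)\,d\delta\le0$.

Since $n-1=O(\rho^2)$, there is a small real $X_0>0$ such that $\mathcal H(X_0)\ge c_0>0$ for $\varepsilon=1$ and all $\delta\in[\delta_f,\delta_i]$. As long as $\delta\ge0$, the bound $\mathcal H\le0$ forces $X\le0$. Thus $\zeta\ne X_0$ throughout $[0,T/2]$. The angle $\Phi=\arg(\zeta-X_0)$, with $\Phi(0)=\pi$, is then well defined, and $\Phi(T/2)$ is continuous in $t_2$.

While $\delta\ge0$, the angle $\Phi$ stays in $(\pi/2,3\pi/2)$. When $\delta\le0$, the function $\mathcal H$ is concave, so

$$\dot\Phi=2m\,\frac{\nabla\mathcal H\cdot(X_0-\zeta)}{|\zeta-X_0|^2}\ge2m\,\frac{\mathcal H(X_0)-\mathcal H(\zeta)}{|\zeta-X_0|^2}>0 .$$

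Choose $\delta_1\in(\delta_f,-1/2)$. For $\delta\le\delta_1$, the inequality $n\ge\rho$ gives

$$-\mathcal H(\zeta)\ge\max\{0,\ (|\delta_1|-\tfrac12)\rho-|\delta_1|\}.$$

Hence $\mathcal H(X_0)-\mathcal H(\zeta)\ge c(1+\rho)$. With (4.6), $\dot\Phi$ is then bounded below by a positive constant independent of $t_2$.

The condition $\delta\le\delta_1$ holds during a fixed fraction of $t_2$, so $\Phi(T/2)\ge\pi/2+c't_2$ with $c'>0$. For small $t_2$ we have $\Phi(T/2)<2\pi$. By continuity, $\Phi(T/2)$ takes each value $(k+1)\pi$, $k\ge1$, at some $t_2=\tau_k\le Ck$. These values tend to infinity because $\Phi(T/2)$ is locally bounded. ∎

## V. Results outside the limiting cases

### A. Quasi-reversibility for the Gross-Pitaevskii equation

We return to (2.1), with all Landau levels and no constraint. Let $\varepsilon$ and $\delta$ be any piecewise $C^1$ functions on $[0,T]$, possibly with jumps, such that

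$$\varepsilon_0T+\int_0^T|\delta|\,dt\le\Lambda,\qquad \sup|\varepsilon|+\operatorname{Var}\varepsilon\le\Lambda\varepsilon_0,\qquad \sup|\delta|+\operatorname{Var}\delta\le\Lambda g. \tag{5.1}$$

Here Var denotes the total variation.

**Theorem 3.** *For every $\Lambda$ there are $C$ and $\eta_0>0$ with the following property. Assume (5.1), $\eta\le\eta_0$ and $g\le\eta^4$. Let $\Psi$ solve (2.1) with $\Psi(0)=\Psi_0$, and let $\zeta$ solve (4.5). Then, for all $t\in[0,T]$,*

$$\min_\theta\|\Psi(t)-e^{i\theta}\hat\chi_{\zeta(t)}\|\le C\eta, \tag{5.2}$$

$$|\langle L\rangle-n|+|\langle V\rangle-X/2|+|\langle x^2+y^2\rangle-n-1|\le C\eta . \tag{5.3}$$

The proof is in Appendix B. The range of interaction strengths is $\varepsilon_0/\eta_0\le g\le\varepsilon_0^{4/5}$, which is nonempty for every small enough anisotropy.

**Corollary 4.** *Fix the data of Theorem 2 and the value of $\varepsilon_0t_2$, and let $\rho_T=|\zeta(T)|$. As $\eta\to0$ with $g\le\eta^4$,*

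$$\mathcal F(T)=\frac{\rho_T}{\sinh\rho_T}+O(\eta),\qquad\frac{\Delta E}{\delta_i}=\rho_T\coth\rho_T-1+O(\eta). \tag{5.4}$$

*At each duration $t_2=\tau_k/\varepsilon_0$, which does not depend on $\beta$,*

$$1-\mathcal F(T)\le C_k\,\eta^2 . \tag{5.5}$$

*Proof.* The protocol satisfies (5.1) with a fixed $\Lambda$. The first formula follows from (3.1), (5.2) and $|\langle\chi_0,\chi_\zeta\rangle|^2=\rho/\sinh\rho$.

The energy balance is $\Delta E=\int(\langle L\rangle\,d\delta+\langle V\rangle\,d\varepsilon)$. By (5.3) and $\int d\delta=0$, this equals $\int d\mathcal H+O(\eta\varepsilon_0)$, which is the second formula.

If $\zeta(T)=0$, then $\Psi(T)$ and $\Psi_0$ are unit vectors at a distance $O(\eta)$ up to a phase. This gives (5.5). ∎

In Corollary 4 we have $\delta_i\ll g$, so the vortex is stationary at the initial frequency but need not be the ground state. In the LLL it is the unique ground state for $\mu_0<2\delta/g<1/2$, with some $\mu_0\in[5/32,1/2)$ [17].

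A preparation in that range is also covered. Take a protocol with $t_1=0$. Precede and follow it by ramps of $\varepsilon$ of duration $O(1/g)$, performed at any $\delta=O(g)$. Condition (5.1) still holds. Since $|\dot\rho|\le|\varepsilon|m$, each added ramp changes $\rho$ by $O(\eta)$. Hence $\zeta(T)=O(\eta)$ at the same return times, and (5.5) is unchanged. In scenario (b), this is the sequence of operations used in [7].

### B. Sudden variation of $\Omega$

Take $t_1=0$, or the short ramps just described, and set $\kappa=\varepsilon_0/(2|\delta_f|)<1$. The trajectory starting from $\zeta=0$ is the closed curve $\mathcal H=0$, namely

$$X=\rho\,\ell(\rho)/\kappa,\qquad\ell(\rho)=\coth\rho-1/\rho .$$

Its largest radius is given by the Langevin function, $\ell(\rho_{\max})=\kappa$. Using $\dot n=-\varepsilon_0Y$, we find that the returns occur at $2t_2=kT_e$, where

$$T_e=\frac2{\varepsilon_0}\int_0^{\rho_{\max}}\frac{n'(\rho)\,d\rho}{\rho\sqrt{1-\ell(\rho)^2/\kappa^2}} . \tag{5.6}$$

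As $\kappa\to1$, $\rho_{\max}\sim1/(1-\kappa)$. The two clouds can therefore be sent arbitrarily far apart and still be recombined, provided $\eta$ is then taken small enough.

For small $\kappa$, the expansion $dn/\rho=2[1+\frac35\ell^2+O(\ell^4)]\,d\ell$ gives

$$T_e=\frac\pi{|\delta_f|}\Big[1+\frac3{10}\kappa^2+O(\kappa^4)\Big].$$

The ideal-gas period in the LLL is $\pi/(|\delta_f|\sqrt{1-\kappa^2})$, whose expansion has $\frac12$ in place of $\frac3{10}$. The two periods are close but distinct. For $\varepsilon_0=0.05$ and $\Omega=1.1$, the expansion gives $T_e\approx32.0$, against $32.35$ for the ideal gas [7]. This is consistent with the report in [7] that the period comes back near its ideal-gas value when the first vortex enters.

### C. Smooth variation of the rotation frequency

In scenario (a), the inequality $|\delta|\le\varepsilon_0/4$ holds during a fixed fraction $\alpha>0$ of the upward sweep. There, (4.6) gives

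$$\dot Y=-2\delta X-\varepsilon_0m\le-\tfrac34\varepsilon_0 .$$

Consequently

$$\max_t\rho(t)\ge\tfrac38\alpha\,\varepsilon_0t_2 .$$

Given any $\nu>0$, we may choose first $k$ large and then $\eta$ small. By (5.2) and (5.5), the fidelity then falls below $\nu$ during the protocol and ends above $1-\nu$.

When $\rho_T$ is large, the final state consists of two separated clouds with a low-density strip between them. This is the shape described in [7] at the maxima of $\Delta E$.

### D. The cloud without a vortex

**Proposition 5.** *Under the assumptions of Theorem 3, start instead from the minimizer in the sector $L\Psi=0$. Then $1-\mathcal F(t)\le C\eta^2$ for all $t\in[0,T]$.*

The proof is at the end of Appendix B. In this regime the interactions freeze the vortex-free cloud, even inside the instability window. A single vortex restores a large response together with its returns.

## VI. Conclusion

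The quasi-reversibility proved here comes from parity. The two-particle amplitude of an odd LLL state is antisymmetric in the center-of-mass and relative variables. This caps the interaction energy, and a continuous family of states attains the cap. When the interactions dominate the anisotropy, they confine the condensate to that family. One degree of freedom remains, so tuning one duration is enough to bring it back.

The result has four limits:

- It is asymptotic, and its constants have not been evaluated. The value $\beta=5$ used in [7] lies outside the proved range, so the comparisons above are qualitative. The drift of the period with $\beta$ seen there is not described at this order.
- Condition (5.1) excludes a slow sweep over the whole range $|\delta|\sim g$. We therefore do not prove the irreversibility that [7] observed without a vortex, whose quadrupole resonance lies at $\delta=g/4$.
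- States with two vortices are not treated.
- Perturbations that break parity are not controlled.

## Appendix A: Uniform gap

By rotation and continuity, it suffices to take $\zeta=\rho=s^2$ with $s>0$. Put $u=\chi_\zeta$, and define the positive trace-class operator $A$ by $\langle v,Av\rangle=Q(u,v)$. It commutes with the parity operator $\mathcal P$.

On odd functions, (4.3) shows that $\|R(u,v)\|^2$ is the quadratic form of $\frac12(1+|u\rangle\langle u|)-2A$. This nonnegative operator vanishes on $\mathcal T_\zeta$. Hence $A$ has the eigenvalues $\frac12$ and $\frac14$ on $\mathcal T_\zeta$. We bound its other odd eigenvalues through the trace of $A^2$.

The reproducing formula gives

$$Av(z)=\frac2\pi\int e^{z\bar w-2|w|^2}|u(w)|^2v(w)\,d^2w=\frac1{2\sinh\rho}\sum_{\gamma=\pm s}\operatorname{sgn}\gamma\;\sinh\frac{s(z+\gamma)}2\;v\Big(\frac{z+\gamma}2\Big).$$

With $w=(z+\gamma)/2$ and $w'=(w+\gamma')/2$, it follows that

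$$A^2v(z)=\frac1{4\sinh^2\rho}\sum_{\gamma,\gamma'=\pm s}\operatorname{sgn}(\gamma\gamma')\sinh(sw)\sinh(sw')\,v(w').$$

Consider an operator $v\mapsto F(z)v(\lambda z+\mu)$, with $-1<\lambda<1$ and $F$ a finite sum of exponentials. Its trace is the integral of its kernel on the diagonal:

$$\frac1\pi\int F(z)e^{\mu\bar z-(1-\lambda)|z|^2}d^2z=\frac{F(z_*)}{1-\lambda},\qquad z_*=\frac\mu{1-\lambda}.$$

For $A^2$ we have $\lambda=\frac14$, and at the fixed point $z_*$ we have $w=(2\gamma+\gamma')/3$ and $w'=(\gamma+2\gamma')/3$. For $A^2\mathcal P$ we have $\lambda=-\frac14$, $w=(2\gamma-\gamma')/5$ and $w'=(\gamma+2\gamma')/5$. Summing over the signs,

$$\operatorname{Tr}A^2=\frac23\Big(1+\frac{\sinh^2(\rho/3)}{\sinh^2\rho}\Big),\qquad\operatorname{Tr}A^2\mathcal P=\frac45\,\frac{\sinh(\rho/5)\sinh(3\rho/5)}{\sinh^2\rho}.$$

The trace over odd functions is half their difference:

$$\operatorname{Tr}_{\rm odd}A^2=\frac13+\frac{\frac13\sinh^2(\rho/3)-\frac25\sinh(\rho/5)\sinh(3\rho/5)}{\sinh^2\rho}.$$

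In the numerator, the coefficient of $\rho^{2k}/[2(2k)!]$ for $k\ge1$ is

$$\tfrac13\big(\tfrac49\big)^k-\tfrac25\Big[\big(\tfrac{16}{25}\big)^k-\big(\tfrac4{25}\big)^k\Big]\le\tfrac13\big(\tfrac49\big)^k-\tfrac3{10}\big(\tfrac{16}{25}\big)^k<0 .$$

The squares of the remaining odd eigenvalues thus sum to at most $\frac13-\frac14-\frac1{16}=\frac1{48}$. For odd $v\perp\mathcal T_\zeta$, we conclude that

$$\|R(u,v)\|^2\ge\Big(\frac12-\frac2{\sqrt{48}}\Big)\|v\|^2\ge\frac15\|v\|^2 .\qquad∎$$

## Appendix B: Error estimate for the Gross-Pitaevskii dynamics

All implicit constants depend only on $\Lambda$. Put $\omega(t)=|\delta(t)|+\varepsilon_0$, so that $\int\omega\,dt\le\Lambda$. The assumption $g\le\eta^4$ is used in the forms $g^{1/2}\le\eta^2$ and $g^{3/2}\le\varepsilon_0\eta$.

**1. Higher Landau levels.** We have

$$\frac d{dt}\Big(\langle H_0\rangle+\frac\beta2\int|\Psi|^4\Big)=\varepsilon\langle i[V,H_0]\rangle=O(\varepsilon_0\langle H_0\rangle).$$

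Gronwall's lemma gives $\|\Psi\|_\Sigma\lesssim1$. With $M=\|a\Psi\|^2$, the total energy is

$$E=1+2M+\delta\langle L\rangle+\varepsilon\langle V\rangle+\frac\beta2\int|\Psi|^4 .$$

It satisfies $dE=\langle L\rangle\,d\delta+\langle V\rangle\,d\varepsilon$. Hence (3.1) and (5.1) give $M\lesssim g$.

Write $\Psi=\hat f+\xi$ with $\hat f=\Pi\Psi$. Then $\|\xi\|^2\le M$. The diamagnetic inequality gives $\|\nabla|\xi|\|^2\le2\langle\xi,(1+2a^\dagger a)\xi\rangle\le6M$. By the Sobolev inequality,

$$\|\xi\|+\|\xi\|_{L^6}\lesssim g^{1/2}. \tag{B.1}$$

**2. Equation for $f$.** Let $R_fv=R(f,v)$ and $G(f)=\frac12R_f^*R(f,f)$, so that $dD(f)v=4\operatorname{Re}\langle G(f),v\rangle$. Differentiating (4.1) gives

$$\beta\,\Pi(|\hat f|^2\hat f)=\tfrac g2\|f\|^2f-gG(f). \tag{B.2}$$

After removal of a global phase, the projection of (2.1) reads

$$i\dot f=hf-gG(f)+e_1+e_2, \tag{B.3}$$

where $e_1=\beta\Pi(|\Psi|^2\Psi-|\hat f|^2\hat f)$ and $e_2=\varepsilon\Pi V\xi$. For $\psi$ in the LLL, $(1-\Pi)V\psi=\frac14(2a^\dagger b+a^{\dagger2})\psi$. Together with (B.1), this gives

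$$\|e_1\|\lesssim\varepsilon_0\eta,\qquad|\langle\psi,e_2\rangle|\lesssim\varepsilon_0\eta^2\|\psi\|_\Sigma . \tag{B.4}$$

We also have $\|G(f)\|_\Sigma\lesssim1$. This follows from (B.2), the identity $b\Pi=\Pi\bar z$ and the bound $\|\hat f\|_\infty\le\|f\|$. Equation (B.3) holds in the dual of $\Sigma$, and below it is tested only against elements of $\Sigma$.

**3. Decomposition.** Since $|\dot\rho|\lesssim\varepsilon_0(1+\rho)$, the solution $\zeta$ is bounded. The map $(\lambda,\sigma)\mapsto\lambda c_\sigma$, $\lambda\ne0$, is an embedding with tangent space $\mathcal T_\sigma$. By the implicit function theorem we can write

$$f=u+v,\qquad u=\lambda c_\sigma,\qquad Pv=0,\qquad P=P_\sigma .$$

This decomposition persists as long as $|\sigma-\zeta|\le1$ and $\|v\|\le v_0$, where $v_0$ is a small constant. We work on the maximal such interval. Initially $|\sigma|+\|v\|\lesssim g^{1/2}$.

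Put $B=R_u^*R_u$. We have $R(f,f)=2R_uv+R(v,v)$, so Theorem 1 gives

$$D(f)\asymp\|v\|^2,\qquad G(f)=Bv+O(\|v\|^2),\qquad PB=0. \tag{B.5}$$

Differentiating $Pv=0$ gives $\dot u=P\dot f+\dot Pv$. Moreover $\|\dot P\|\lesssim\|\dot u\|$ and $\|Ph\|\lesssim\omega$. For small $v_0$ we obtain

$$\dot u=-iPhu+O(\mathcal E),\qquad\mathcal E=\omega\|v\|+g\|v\|^2+\varepsilon_0\eta . \tag{B.6}$$

The vectors $Nu$ and $b^2u$ belong to $\mathcal T_\sigma$. The force transverse to the valley is therefore

$$r=(1-P)hu=\tfrac\varepsilon4(1-P)z^2u .$$

It satisfies $\|(N+1)r\|\lesssim\varepsilon_0$ and $\|\dot r\|\lesssim|\dot\varepsilon|+\varepsilon_0\|\dot u\|$. Subtracting (B.6) from the equation for $\dot f$,

$$\dot v=-ihv-ir+igBv-ie_2+O(\mathcal E).$$

We pair this with $r$ and move $h$ onto $r$. Since $\operatorname{Re}\langle r,-ir\rangle=0$,

$$\frac d{dt}\operatorname{Re}\langle r,v\rangle=g\operatorname{Im}\langle Bv,r\rangle+O\big(|\dot\varepsilon|\,\|v\|+\varepsilon_0\mathcal E\big). \tag{B.7}$$

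**4. Variation of $D$.** By (B.3),

$$\dot D=4\operatorname{Im}\langle G(f),hf+e_1+e_2\rangle .$$

The term $\delta N$ does not contribute, because $D$ is invariant under rotations. The anisotropy contributes $\varepsilon J(f)$, where $J(f)=\operatorname{Im}\langle G(f),Kf\rangle$. Using $K_{z_1}+K_{z_2}=K_Z+K_W$ and writing $S=S(f,f)$,

$$J(f)=\frac1{8i}\big\langle S,[\mathcal R,K_Z+K_W]S\big\rangle .$$

This commutator is bounded, since $[p_Z,K_Z]$ has rank two as an operator in the variable $Z$, and likewise for $W$. So $J$ is a bounded quartic form, although $K$ is unbounded.

We have $J(u)=0$ and, since $PB=0$,

$$\varepsilon\,dJ(u)v=\varepsilon\operatorname{Im}\langle Bv,Ku\rangle=4\operatorname{Im}\langle Bv,r\rangle .$$

Taylor's formula, (B.4) and (B.5) now give

$$\dot D=4\operatorname{Im}\langle Bv,r\rangle+O\big(\varepsilon_0(\|v\|^2+\eta^2)\big). \tag{B.8}$$

**5. Closing the estimate.** Define

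$$\mathcal L=D(f)-\frac4g\operatorname{Re}\langle r,v\rangle+C_1\eta^2 .$$

The middle term is $O(\eta\|v\|)$, so $\mathcal L\asymp\|v\|^2+\eta^2$ for a large fixed $C_1$. The leading terms of (B.7) and (B.8) cancel in $\dot{\mathcal L}$, leaving

$$|\dot{\mathcal L}|\lesssim\big(\omega+|\dot\varepsilon|/\varepsilon_0\big)\mathcal L .$$

A jump $\Delta\varepsilon$ changes $\mathcal L$ by $O(\mathcal L|\Delta\varepsilon|/\varepsilon_0)$, and a jump of $\delta$ leaves it unchanged. Gronwall's lemma and (5.1) give $\|v\|\lesssim\eta$.

It follows that $\mathcal E\lesssim\omega\eta$. By (B.6) and the computation of Sec. IV B, $\sigma$ solves the differential equation (4.5) up to an error $O(\omega\eta)$. The vector field has Lipschitz constant $O(\omega)$ on bounded sets, so $|\sigma-\zeta|\lesssim\eta$.

For small $\eta_0$, both conditions of step 3 hold with strict inequality, so the interval is all of $[0,T]$. Finally, $\|u\|^2=1-\|v\|^2-\|\xi\|^2=1-O(\eta^2)$. This proves (5.2).

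**6. Second moments.** Let $\varphi=\Psi-e^{i\theta}\hat\chi_\zeta$, with the optimal phase, and let

$$I=\|\varphi\|_\Sigma^2=\langle\varphi,L\varphi\rangle+2M+\|\varphi\|^2 .$$

By (5.2), $I=\langle L\rangle-n+O(\eta)$.

In the state $\hat\chi_\zeta$, the averages of $V$, $2xy$ and $x^2+y^2$ are $X/2$, $-Y$ and $n+1$. Their averages in $\Psi$ differ from these by $O(\eta+I)$. We also have the exact relations $d\langle L\rangle/dt=\varepsilon\langle2xy\rangle$ and $\dot n=-\varepsilon Y$. Therefore

$$I(t)\lesssim\eta+\varepsilon_0\int_0^tI\,dt' .$$

Hence $I\lesssim\eta$, which proves (5.3) and completes the proof of Theorem 3. ∎

**Proof of Proposition 5.** The solution is now even. The trial state $f=1$ gives the analogue of (3.1). Take $\mathcal R=1-p_W$, so that $Q(f,f)=\|f\|^4-2D(f)$. Equation (B.3) then holds with $2g$ in place of $g$.

Replace the valley and its tangent space by the constant functions. We have $R(1,1)=0$. For even $k\ge2$, the function $z^k$ is an eigenvector of $R_1^*R_1$ with eigenvalue $\frac12-2^{-k}\ge\frac14$. Thus (B.5) holds.

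The commutator in step 4 is still bounded, and $Nu=b^2u=0$ for constant $u$. Steps 1–5 therefore apply with no parameter $\sigma$. They show that $\Psi(t)$ stays within $O(\eta)$ of the Gaussian, up to a phase. ∎
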